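\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\sll}{\mathrm{sl}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\es}{\mathrm{e}_{8(8)}}
\newcommand{\eq}{\mathrm{e}_{8(-24)}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bd}{\mathsf{d}}
\newcommand{\bt}{\mathsf{t}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\by}{\mathsf{y}}
\newcommand{\br}{\mathsf{r}}
\newcommand{\bff}{\mathsf{f}}
\newcommand{\bx}{\mathsf{x}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
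{\LARGE\bf The Lorentz Subalgebras of Real E$_8$\\[2mm]
and Their Sixteen-Dimensional Origin}

\vspace{8mm}

{\bf Abstract}
\end{center}

Pav\v si\v c observed that the Clifford algebra of spacetime, taken as a
vector space $V_{8,8}$, leads to e$_8$ through its rotations and chiral
spinors. We prove a converse: every Lorentz subalgebra of the split form
$\es$ comes from an action of the Lorentz group on $V_{8,8}$. This follows from
a classification of all Lorentz subalgebras of the real forms of e$_8$, with no
restriction on spin. There are exactly 18 conjugacy classes in $\es$ and 13 in
$\eq$, and we find their centralizers. Ten of the latter come from
$V_{12,4}$, and the other three require $\so^*(16)$. The classification of
Distler and Garibaldi assumes a bound on spin that at most four of the 31
classes satisfy. Left and right Clifford multiplication produce exactly four
classes, which we identify. Six classes leave room for the gauge algebra of the
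Standard Model, and only three of these contain half-integer spins.

\section{Introduction}

A model that unifies gravity with the other interactions in a real form of
E$_8$ begins by choosing a {\it Lorentz subalgebra}, that is, a subalgebra
isomorphic to $\so(1,3)$. The choice fixes the spins of all 248 generators. It
also fixes the possible internal symmetries, which must lie in the centralizer.
Several choices have been explored \cite{Lisi,Wilson}.

Pav\v si\v c \cite{Pavsic} proposed to obtain e$_8$ from spacetime itself. The
Clifford algebra $\Cl(1,3)$ is a 16-dimensional space with a metric of
signature $(8,8)$, and the rotations and chiral spinors $\Delta$ of such a space
make up e$_8$:
\be
 V_{1,3}\ \rightarrow\ \Cl(1,3)\simeq V_{8,8}\ \rightarrow\
 \so(8,8)\oplus\Delta .
\label{chain}
\ee
His paper does not determine how the Lorentz algebra lies in the result, nor
whether spacetime symmetry can enter e$_8$ in other ways. We answer both
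questions.

The closest earlier result is due to Distler and Garibaldi \cite{DG}. Let
$(m,n)$ be the complex irreducible Lorentz representation of dimension $mn$, so
that $(2,1)$ is a Weyl spinor and $(2,2)$ a vector. Assuming that only
representations with $m+n\le4$ occur in e$_8$, they found three cases in the
real forms, none of them chiral. They also treated the bound $m+n\le5$.
Semisimple subalgebras and subgroups of the complex E$_8$ have long been studied
\cite{Dynkin,Minchenko,Thomas}. For real forms there are algorithms, and
computed tables of regular and of maximal reductive subalgebras
\cite{FG,GM}. We know of no earlier list of all the Lorentz subalgebras.

Below, two subalgebras are conjugate if an automorphism of the real form maps
one to the other. The two simple factors of a complexified Lorentz subalgebra
have the same Dynkin index, which we denote by $j$.

\medskip
\noindent{\bf Theorem.}
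{\it
\begin{itemize}
\item[\rm(i)] There are exactly 18 conjugacy classes of Lorentz subalgebras in
$\es$ and exactly 13 in $\eq$. They are listed with their centralizers in
Table~\ref{main}. The generators of half-integer spin span a space of dimension
128 in family I, and are absent in families II and III.
\item[\rm(ii)] Every Lorentz subalgebra of $\es$ lies in the first summand of a
decomposition $\so(8,8)\oplus\Delta$. It therefore comes from a Lorentz action on
$V_{8,8}$. In $\eq$, ten classes lie in a subalgebra $\so(12,4)$. The other
three lie in no $\so(12,4)$, but each lies in an $\so^*(16)$.
\item[\rm(iii)] Let the Lorentz group act nontrivially on $\Cl(1,3)$ by the real
left and right transformations (\ref{RS}). Then (\ref{chain}) yields exactly
four classes, all in $\es$. Their centralizers are $\so(2,2)$, $\so(5,\C)$,
$\so(5,5)$ and $\so^*(10)$.
\end{itemize}}

\begin{table}[t]
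\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|r|c|l|l}
family & $j$ & $U$ & centralizers in $\es$ & centralizers in $\eq$\\ \hline
I & 1 & $\bv$ & $\so(7,5)$ & $\so(11,1)$;\quad $\so(9,3)$\\
  & 2 & $2\bd$ & $\so(5,\C)$ & --\\
  & 3 & $3\bv$ & $\so(3,1)\oplus\so(2,1)$ & $\so(3,1)\oplus\so(3)$\\
  & 3 & $\bv+\bb$ & $\so(4,2)$ & $\so(6)$\\
  & 7 & $\bv+\bt$ & $\so(2,1)$ & $\so(3)$\\
  & 10 & $\bff$ & $\so(3,\C)$ & --\\
  & 11 & $\bv+\bw$ & $\so(2)$ & --\\ \hline
II & 2 & $\bb$ & $\so(5,5)$;\quad $\so^*(10)$ & $\so(9,1)$;\quad $\so^*(10)$\\
  & 4 & $4\bv$ & $\so(2,2)$ & $\so(4)$\\
  & 6 & $\bt$ & $\so(5,2)$ & $\so(6,1)$\\
  & 10 & $\bw$ & $\so(3,3)$;\quad $\su(3,1)$ & $\su(3,1)\,^\dagger$\\
  & 12 & $\br$ & $0$ & --\\ \hline
III & 4 & $4\bv$ & $\su(2,1)\oplus\sll(3,\R)$ & $\su(3)\oplus\sll(3,\R)$\\
  & 12 & $\bb+\bw$ & $0$;\quad $0$ & $0\,^\dagger$\\
  & 28 & $\by$ & $\so(2,1)$ & $\so(3)\,^\dagger$
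\end{tabular}
\caption{All Lorentz subalgebras of real e$_8$. Each centralizer listed stands
for one class, semicolons separate classes, and a dash means that there is
none. $U$ is a 16-dimensional representation, written in the notation
(\ref{blocks}) without its trivial summands. A dagger marks the classes that
lie in no $\so(12,4)$.}
\label{main}
\end{table}

The first row of the table contains the three cases of \cite{DG}, and only the
first two rows satisfy $m+n\le5$.

The proof rests on a parity argument, given in Section 2. It shows that in
families I and II the Lorentz subalgebra itself singles out a 16-dimensional
space. These families are classified by linear algebra in Section 3. Family III
is treated in Section 4, using the published tables of nilpotent orbits.
Section 5 returns to $\Cl(1,3)$.

\section{Lorentz subalgebras and the compact group E$_8$}

\subsection{Passing to the compact form}

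Let $G$ be the compact group E$_8$ and $\g$ its Lie algebra, so that
$G={\rm Aut}\,\g$. Put $K={\rm SU}(2)\times{\rm SU}(2)$. By a {\it pair} we mean
a nontrivial homomorphism $\varphi:K\to G$ together with an element
$\theta\in G$ such that
\be
 \theta^2=1,\qquad \theta\,\varphi(a,b)\,\theta^{-1}=\varphi(b,a).
\label{pair}
\ee
If $\g^\pm$ are the eigenspaces of $\theta$, then $\g_0=\g^+\oplus i\g^-$ is a
real form with Cartan involution $\theta$. It is determined by the trace of
$\theta$ on $\g$:
\be
 \tr\theta=120-128=-8\ \hbox{ for }\es,\qquad
 \tr\theta=136-112=24\ \hbox{ for }\eq .
\label{trace}
\ee
The same operation turns the Lie algebra of $\varphi(K)$ into a Lorentz
subalgebra $\lo\subset\g_0$. Let $C$ be the centralizer of $\varphi(K)$ in $G$.
The centralizer of $\lo$ is the real form that $\theta$ defines from the Lie
algebra of $C$.

Conjugacy classes of Lorentz subalgebras correspond bijectively to
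$G$-conjugacy classes of pairs. The argument is standard. By the
Karpelevich--Mostow theorem \cite[\S6]{Onishchik}, a Cartan involution of a
semisimple subalgebra extends to a Cartan involution of the ambient semisimple
algebra. Hence every $\lo$ comes from a pair.

Now suppose that two pairs give isomorphic $(\g_0,\lo)$. The automorphisms of
$\lo$ are generated by the inner ones and a Cartan involution, so all of them
extend to $\g_0$. We may therefore identify the two embeddings of $\so(1,3)$. We
then have two Cartan involutions $\theta,\theta'$ of $\g_0$ that agree on $\lo$.
The automorphism $P=\theta'\theta$ is positive and self-adjoint for the scalar
product defined by $\theta'$, and $\theta P\theta=P^{-1}$. Its positive square
root is an automorphism that fixes $\lo$ pointwise and conjugates $\theta$ to
$\theta'$. Thus the two pairs are conjugate.

\subsection{The rotation by $2\pi$}

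Consider the elements
\be
 z_1=\varphi(-1,1),\qquad z_2=\varphi(1,-1),\qquad z=z_1z_2 .
\ee
Here $z$ is the rotation by $2\pi$, which acts on $(m,n)$ as $(-1)^{m+n}$. Every
pair belongs to one of three families:
\be
 {\rm I}:\ z\ne1;\qquad\quad
 {\rm II}:\ z_1=z_2\neq1;\qquad\quad
 {\rm III}:\ z_1=z_2=1 .
\ee
Put $c=z$ in family I and $c=z_1$ in family II. In both cases $c$ is an
involution that commutes with $\varphi(K)$ and with $\theta$.

Let $\Lambda$ be the coroot lattice, with roots of squared length 2. The
involutions of a maximal torus are $\exp(\pi i h)$, where $h$ is a nonzero class
in $\Lambda/2\Lambda$. They fall into two conjugacy classes. If $(h,h)/2$ is
odd, the centralizer has type A$_1$E$_7$. If it is even, the centralizer is
\be
 H={\rm Spin}(16)/\{1,\omega\},\qquad\hbox{with}\qquad
 \g=\so(16)\oplus\Delta ,
\label{H}
\ee
where $\omega$ is the volume element and $\Delta$ is the half-spin module on
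which $\omega=1$ (see \cite{Adams}). The involution is then the common class of
$-1$ and $-\omega$ in $H$.

Let $h_1,h_2\in\Lambda$ be the images of the coroots of the two factors of $K$.
They are orthogonal, and $(h_i,h_i)=2j$. The element $z$ corresponds to
$h=h_1+h_2$, and
\be
 \tfrac12(h_1+h_2,h_1+h_2)=2j
\ee
is even. If $z=1$, then $h_1+h_2=2\lambda$ with $\lambda\in\Lambda$. In that case
$\frac12(h_1,h_1)=j=(\lambda,\lambda)$ is even, because $\Lambda$ is an even
lattice. So {\it in families I and II the centralizer of $c$ is always of the
type (\ref{H})}.

In particular, the half-integer spins in family I fill $\Delta$. Of the two
dimensions 112 and 128 allowed by the counting argument in \cite[\S3]{DG}, only
128 occurs. Moreover, $c$ is determined by the pair. Hence the $G$-classes in
families I and II are the same as the $H$-classes of pairs in $H$ whose element
$c$ is the central involution of $H$.

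\section{Lorentz group acting in sixteen dimensions}

In this section $c$ denotes the central involution of $H$. Consider any pair in
$H$. The map $\varphi$ lifts uniquely to Spin(16) and gives an orthogonal
representation of $K$ on $U=\R^{16}$. We write $\tilde z_i$, $\tilde z$ for the
resulting lifts of $z_i$, $z$. A lift $\tilde\theta$ of $\theta$ acts on $U$ by
an operator $T\in{\rm SO}(16)$, defined up to sign. The two elements of $H$ over
$\pm T$ are $\theta$ and $c\theta$, and both satisfy (\ref{pair}).

\subsection{Real and quaternionic involutions}

The condition $\theta^2=1$ means that $\tilde\theta^2$ is $1$ or $\omega$.

(a) {\it Real kind}: $T^2=1$. Let $q$ be the dimension of the $-1$ eigenspace of
$T$. Then $\tilde\theta=\pm e_1\cdots e_q$ in a suitable orthonormal basis, and
$\tilde\theta^2=(-1)^{q/2}$. Since $T$ is not a scalar, we need
\be
 q=4,\ 8\ \hbox{or}\ 12 .
\label{q}
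\ee
The trace of $\theta$ on $\Delta$ is zero, and on $\so(16)$ it is
$\frac12[(16-2q)^2-16]$. By (\ref{trace}), $q=8$ gives $\es$, while $q=4$ and
$q=12$ give $\eq$.

The Lorentz group acts on the real space $V=U^+\oplus iU^-$ of signature
$(16-q,q)$, and $\g_0$ is the sum of $\so(V)$ and a real half-spin module.
Conversely, by the Karpelevich--Mostow theorem every Lorentz action on such a $V$
comes from some $(U,T)$. Reversing the orientation of $U$ changes the chirality
of the spinors. Replacing $\theta$ by $c\theta$ multiplies the real spinors by
$i$, and so reverses the sign of their bracket. For $q=8$ this is the last step
of (\ref{chain}), with its two choices made explicit.

(b) {\it Quaternionic kind}: $T^2=-1$. Now
$\tilde\theta=\pm\prod_{k=1}^8(1+e_{2k-1}e_{2k})/\sqrt2$, whose square is
$e_1\cdots e_{16}$. This equals $\omega$ for exactly one orientation of $U$. The
trace on $\so(16)$ is 8. On $\Delta_\C=\Lambda^{\rm even}\C^8$ it is
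$\pm(1-28+70-28+1)=\pm16$. Therefore
\be
 \{\tr\theta,\ \tr c\theta\}=\{24,-8\}.
\label{quat}
\ee
So $\theta$ and $c\theta$ give different real forms and are not conjugate. In
both, $\lo$ lies in $\so^*(16)$.

\subsection{Possible representations}

Write $[m,n]=(m,n)+(n,m)$ for $m\ne n$. By (\ref{pair}), $(m,n)$ and $(n,m)$
occur in $U_\C$ equally often. If $m+n$ is odd they are symplectic, and occur
with even multiplicity. So $U$ is a sum of trivial representations and of the
following blocks:
\be
\begin{array}{l|c|c|c}
 \hbox{block} & \hbox{dimension} & j & \hbox{signature if }T^2=1\\ \hline
 \bv=(2,2)  & 4  & 1  & (3,1)\hbox{ or }(1,3)\\
 \bb=[3,1]  & 6  & 2  & (3,3)\\
 \bd=2[2,1] & 8  & 1  & (4,4)\\
 \bt=(3,3)  & 9  & 6  & (6,3)\hbox{ or }(3,6)\\
 \bw=[5,1]  & 10 & 10 & (5,5)\\
 \by=[7,1]  & 14 & 28 & (7,7)\\
 \bff=2[4,1]& 16 & 10 & (8,8)\\
 \br=[4,2]  & 16 & 12 & (8,8)\\
 \bx=(4,4)  & 16 & 20 & (10,6)\hbox{ or }(6,10)
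\end{array}
\label{blocks}
\ee
The index is additive, and each $(m,n)$ contributes $\frac n2\binom{m+1}{3}$.

On an isotypic component $(m,m)\otimes\R^k$ we have $T=\sigma\otimes T'$. Here
$\sigma$ is the flip of the two tensor factors of $(m,m)$, and
$T'\in{\rm O}(k)$. For $m\ne n$, $T$ interchanges the components of $(m,n)$ and
$(n,m)$. Once $T^2$ is prescribed, it is unique there up to conjugation by an
isometry of one component that commutes with $K$. This gives the last column of
(\ref{blocks}). It also shows that in the real kind $(U,T)$ is determined up to
O(16) by its summands and their signatures.

On a real SU(2) representation of integer spin $l$, the element $-1$ lifts to
$(-1)^{l(l+1)/2}$ in the spin group. This is $-1$ for $l=1,2$ and $+1$ for
$l=0,3$. Applying this to the diagonal SU(2) and to each factor of $K$, and
writing $N_\bv$ for the number of blocks $\bv$, and so on, we obtain
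\begin{align}
 \tilde z&=(-1)^{N_\bv} &&\hbox{if $U$ contains neither $\bd$ nor $\bff$},
 \label{zlift}\\
 \tilde z_1=\tilde z_2&=(-1)^{N_\bb+N_\bt+N_\bw}
 &&\hbox{if all blocks are among }\bb,\bt,\bw,\by . \label{z1lift}
\end{align}

For $z=c$ we need $\tilde z=-1$ or $\tilde z=-\omega$. In the first case $N_\bv$
is odd and $\bd,\bff$ are absent. In the second, $U$ is filled by blocks $\bd$ or
$\bff$. Omitting trivial summands, the candidates are
\be
 {\rm I}:\quad \bv,\ \ 3\bv,\ \ \bv+\bb,\ \ \bv+2\bb,\ \ \bv+\bt,\ \ \bv+\bw;
 \qquad 2\bd,\ \ \bff\quad(\hbox{with }\tilde z=-\omega).
\label{candI}
\ee
Similarly, $\tilde z_1=-1$ forces exactly one of the blocks $\bb,\bt,\bw$, since
three of them do not fit. For $\tilde z_1=-\omega$, $U$ must be filled by blocks
$\bv$, $\br$ or $\bx$. This gives
\be
 {\rm II}:\quad \bb,\ \ \bt,\ \ \bw;\qquad
 4\bv,\ \ \br,\ \ \bx\quad(\hbox{with }\tilde z_1=-\omega),
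\label{candII}
\ee
and in all these cases $z=1$ by (\ref{zlift}). A condition involving $-\omega$
selects one of the two orientations of $U$.

\subsection{Classes of the real kind}

Let $k$ be the number of negative directions in the trivial part of $U$. We use
the freedom $T\to-T$ to normalize the signs, and solve (\ref{q}):
\be
\begin{array}{c|c|l|c|l}
 U & \hbox{trivial dim.} & \hbox{normalization} & q & \hbox{solutions}\\ \hline
 \bv & 12 & (3,1) & 1+k & k=3,7,11\\
 3\bv & 4 & (3,1),(3,1),(3,1) & 3+k & k=1\\
      &   & (3,1),(3,1),(1,3) & 5+k & k=3\\
 \bv+\bb & 6 & \bv\hbox{ is }(3,1) & 4+k & k=0,4\\
 \bv+2\bb & 0 & \bv\hbox{ is }(3,1) & 7 & \hbox{none}\\
 \bv+\bt & 3 & (3,1),(6,3) & 4+k & k=0\\
         &   & (1,3),(6,3) & 6+k & k=2\\
 \bv+\bw & 2 & \bv\hbox{ is }(3,1) & 6+k & k=2\\
 2\bd,\ \bff,\ \br & 0 & & 8 & \hbox{one each}\\
 \bb & 10 & k\le5 & 3+k & k=1,5\\
 \bt & 7 & (6,3) & 3+k & k=1,5\\
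 \bw & 6 & k\le3 & 5+k & k=3\\
 4\bv & 0 & a\le2\hbox{ copies are }(1,3) & 4+2a & a=0,2\\
 \bx & 0 & (10,6) & 6 & \hbox{none}
\end{array}
\label{sol}
\ee
We claim that each solution gives exactly one $H$-class. There are two points to
check.

First, conjugacy under O(16) implies conjugacy under SO(16). For $2\bd$, $\bff$,
$4\bv$ and $\br$, a conjugating map must preserve the lift $-\omega$, and hence
the orientation. Every other solution has a trivial summand on which $T=\pm1$.
The reflection along it commutes with $K$ and $T$, and corrects the determinant.

Second, $\theta$ is conjugate to $c\theta$ by an element commuting with
$\varphi(K)$. In family I,
\be
 z_1\theta z_1^{-1}=z_1z_2\,\theta=c\theta .
\label{conjI}
\ee
Next, suppose that $W\subset U$ has even dimension and is invariant under $K$ and
$T$, with $\det T|_W=-1$. Its volume element commutes with the lift of $K$ and
anticommutes with $\tilde\theta$, as required. For $4\bv$ we take $W=\bv$. For
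$\bb,\bt,\bw$ we take a plane of signature $(1,1)$ in the trivial part.

For $\br=(4,2)+(2,4)$, write $\tilde z_1=\omega_1\omega_2$, where
$\omega_1,\omega_2$ are the lifts in the spin groups of the two summands. They
are commuting volume elements of square 1. On each summand the diagonal SU(2) has
spins 1 and 2, so $z$ lifts to 1 there. Thus the $\omega_i$ are also the lifts of
$z_2$, and $\tilde\theta$ interchanges them. It follows that
\be
 \omega_1\tilde\theta\,\omega_1^{-1}=\tilde z_1\tilde\theta ,\qquad
 (\omega_1\tilde\theta)^2=\tilde z_1=-\omega .
\label{rcase}
\ee
The first equation completes the proof of the claim.

Since $c\in\varphi(K)$, the centralizer of $\lo$ lies in $\so(V)$. It is the sum
of the orthogonal algebra of the trivial part and that of the multiplicity space
of $\bv$, except for $2\bd$ and $\bff$. There the compact commutant consists of
two copies of ${\rm usp}(4)=\so(5)$, respectively ${\rm usp}(2)=\so(3)$. They are
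interchanged by $T$, which gives $\so(5,\C)$ and $\so(3,\C)$. This accounts for
all entries of families I and II other than $\so^*(10)$ and $\su(3,1)$.

\subsection{Classes of the quaternionic kind}

Family I has no such classes, because (\ref{conjI}) contradicts (\ref{quat}). In
family II, the blocks $\bt$ and $\bx$ are excluded because $T=\pm\sigma$ on them.
For $\br$, an operator with $T^2=-1$ differs from one of the real kind by a sign
on one summand. By the second equation in (\ref{rcase}) its lift has square
$-\omega$, so $\br$ is excluded too.

For $4\bv=\R^4\otimes\R^4$ we have $T=\sigma\otimes T'$ with $T'^2=-1$. Such a
$T'$ lies in one of the two normal SU(2) subgroups of the second SO(4). Call this
subgroup $L$. The lift of $\sigma\otimes1$ has square 1 and commutes with the lift
of the connected group $L$. Hence $\tilde\theta^2$ is the lift of $-1\in L$. The
flip of $\R^4\otimes\R^4$, followed if necessary by $\sigma\otimes1$, carries $L$
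to the first factor of $K$. Both maps have determinant 1. So
$\tilde\theta^2=\tilde z_1=-\omega$, and this case is also excluded.

There remain $\bb$ and $\bw$. For each, $(U,T)$ with $T^2=-1$ exists and is unique
up to O(16). The condition $\tilde\theta^2=\omega$ selects one SO(16)-class. By
(\ref{quat}) it gives exactly two classes of pairs, one in each real form. As $T$
is a complex structure on the trivial part, the centralizers are $\so^*(10)$ and
$\so^*(6)=\su(3,1)$. This completes families I and II.

\subsection{Vector spaces $V_{8,8}$ and $V_{12,4}$}
\label{realize}

Three of the four classes just found also come from real spaces. To see this we
use a subgroup $H$ other than the one singled out by $z_1$.

Take $U=2\bd$ or $U=\bff$ with $T^2=1$, but now with $\tilde z=+\omega$. Then
$z=1$, while $z_1\ne1$ because it is not a scalar on $U$. So we obtain pairs in
family II with $j=2$ or $j=10$, and they belong to $\es$ since $q=8$. By the
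classification above, the centralizer has dimension 45 or 15. Its part in
$\so(16)$ has dimension 20 or 6, so its part in $\Delta$ has dimension 25 or 9.
The involutions $\theta$ and $c\theta$ agree on the first part. They are opposite
on the second, which has odd dimension. Their traces on the centralizer therefore
differ, and {\it both} classes of $\es$ with this $j$ in family II are obtained.

Now take $U=2\bv$, with both blocks of signature $(3,1)$ and the trivial part of
signature $(6,2)$. Then $q=4$, and by (\ref{zlift}) the pair is in family II with
$j=2$. The centralizer contains $\so(6,2)$, which has real rank 2. It cannot be
$\so(9,1)$, so it is $\so^*(10)$.

Finally, (\ref{blocks}) shows that a space of signature $(12,4)$ can contain only
the blocks $\bv,\bb,\bd,\bt$, and that
\be
 j\le7\qquad\hbox{for every Lorentz subalgebra of }\so(12,4).
\label{bound}
\ee
Any subalgebra $\so(12,4)$ of $\eq$ has maximal rank, hence index 1. So the class
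with $j=10$ in $\eq$ lies in none.

\section{Group SO(3)$\times$SO(3) in E$_8$}

\subsection{Reduction to five homomorphisms}

We turn to family III. Let $\varphi_1,\varphi_2$ be the restrictions of $\varphi$
to the two factors of $K$. Classes of homomorphisms from SU(2) to a compact
connected group correspond to nilpotent orbits of its complexified Lie algebra.
The condition $z_1=1$ says that the orbit of $\varphi_1$ is even.

We use the following published data: see \cite{Dynkin} for the indices,
\cite[\S13.1]{Carter} for the centralizers and their component groups, and
\cite[App.~A]{CDTZ} or \cite{AEM} for the embeddings of the centralizers. There
are 26 nonzero even orbits in E$_8$. For 13 of them the centralizer of $\varphi_1$
has dimension at most 1, and cannot contain the image of $\varphi_2$. The others
are
\be
\begin{array}{l|r|l||l|r|l}
 \hbox{orbit}&j&\hbox{centralizer}&\hbox{orbit}&j&\hbox{type of centralizer}\\ \hline
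 A_2&4&E_6.2        & D_4(a_1)+A_2&16&A_2^{(6)}\\
 2A_2&8&(G_2\times G_2).2 & A_4+A_2&24&A_1A_1^{(15)}\\
 D_4(a_1)&12&D_4.S_3 & D_4+A_2&32&A_2^{(2)}\\
 A_4&20&A_4.2       & E_6(a_3)&36&G_2\\
 D_4&28&F_4         & A_6&56&A_1A_1^{(7)}\\
 &&                 & D_5&60&B_3\\
 &&                 & E_6(a_1)&84&A_2\\
 &&                 & E_6&156&G_2
\end{array}
\label{even}
\ee
A superscript gives the index of a factor when it is not 1. On the left, the
component group follows the dot.

The image of $\varphi_2$ lies in the centralizer and must have the same index $j$.
The indices of SU(2) in $A_2$ are 1 and 4. In $G_2$ they are 1, 3, 4 and 28, and
in $B_3$ they are at most 28. This excludes the whole right half of (\ref{even}).

On the left there is exactly one class of $\varphi_2$ in each row. In order, these
are the orbit $A_2$ of $E_6$, the orbit $G_2(a_1)$ of index 4 in both factors
$G_2$, the partition $5+3$ in $D_4$, the principal orbit of $A_4$, and the orbit
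$B_3$ of $F_4$. So in family III, $\varphi$ is determined up to conjugacy by
\be
 j\in\{4,\ 8,\ 12,\ 20,\ 28\}.
\ee
For each value we may choose any model of $\varphi$, and count the elements
$\theta$ up to conjugation by $C$. Every such $\theta$ normalizes $C$.

We will need three subgroups $M$ of maximal rank, with centres $Z$. In each case
$M$ is the identity component of the centralizer of $Z$. Their structure is
standard, and can be read from the gluing of their root lattices in $\Lambda$ (see
\cite{CS} and \cite[Table 5]{LT}).

(a) For type $A_2^4$, $Z=\F_3^2$. The centres of the four factors SU(3) are the
four lines in $Z$, and $N_G(M)/M$ acts faithfully on $Z$ as ${\rm GL}_2(\F_3)$.

(b) For type $D_4^2$, $Z=\F_2^2$ is the common centre of the two factors Spin(8).
The elements of $N_G(M)$ that preserve both factors induce all of
${\rm Aut}\,Z=S_3$.

(c) For type $A_4^2$,
$M=({\rm SU}(5)\times{\rm SU}(5))/\langle(\zeta,\zeta^2)\rangle$ with
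$\zeta=e^{2\pi i/5}$, and $Z$ has order 5.

\subsection{Indices 8 and 20}

For $j=8$, embed the first SO(3) diagonally in factors 1 and 2 of $A_2^4$, and the
second in factors 3 and 4. The centralizer in $G_2$ of the SU(2) of type
$G_2(a_1)$ is $S_3$ \cite{Carter}. So $C$ contains $S_3\times S_3$ with index at
most 2, and $Z$ is its only subgroup of order 9. An element $\theta$ would
normalize $Z$ and $M$, and interchange the sets of factors $\{1,2\}$ and
$\{3,4\}$. It would act on $\F_3^2$ with square 1 and no invariant line, which is
impossible.

For $j=20$, embed the two SO(3) irreducibly in the two factors of $A_4^2$. Then
$|C|\le10$, and $Z$ is the only subgroup of $C$ of order 5. An element $\theta$
would normalize $M$ and interchange its factors. It would send $(\zeta,1)$ to
$(1,\zeta^{\pm1})=(\zeta,1)^{\pm2}$. This automorphism of $Z$ has order 4,
contrary to $\theta^2=1$.

So neither index gives a Lorentz subalgebra.

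\subsection{Index 4}

Embed the two SO(3) in factors 1 and 2 of $A_2^4$. The centralizer of the SU(2) of
type $A_2$ in $E_6$ has type $A_2A_2$. Hence the identity component $C^0$ is the
direct product of factors 3 and 4, and its centre is $Z$. Both $C$ and $\theta$
therefore normalize $M$.

Choose a basis of $Z$ on lines 1 and 2. The group $C$ acts by diagonal matrices.
All four occur, since an element of $N_G(M)$ that preserves factors 1 and 2 can be
corrected by these factors so as to centralize $\varphi$. The kernel of the action
is $C\cap M=C^0$. The element $\theta$ acts as
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the two signs
are conjugate under $C$. So we may assume that $\theta$ fixes line 3 pointwise and
inverts line 4. This determines the coset $C^0\theta$, which acts by inner
automorphisms on factor 3 and by outer ones on factor 4.

Choose $\theta_0$ in this coset that acts trivially on factor 3 and by complex
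conjugation on factor 4. Its square lies in $Z$ and is fixed by $\theta_0$, so it
lies on line 3. Multiplying $\theta_0$ by an element of that line, we can arrange
$\theta_0^2=1$. The involutions in the coset are then
\be
 (x_3,x_4)\,\theta_0,\qquad x_3,x_4\in{\rm SU}(3),\qquad
 x_3^2=1,\quad x_4\bar x_4=1 .
\ee
A symmetric special unitary matrix has the form $yy^{\rm T}$ with
$y\in{\rm SU}(3)$, so $x_4$ can be removed by conjugation. There are two classes
of $x_3$. Thus there are at most two classes of pairs, with centralizers
$\su(3)\oplus\sll(3,\R)$ and $\su(2,1)\oplus\sll(3,\R)$.

Both occur. Take $U=4\bv$ with $\tilde z_1=+\omega$, which is in family III with
$j=4$. The solutions $q=4$ and $q=8$ of (\ref{sol}) give one pair in $\eq$ and one
in $\es$. The centralizer of the latter contains $\so(2,2)$, so it is
$\su(2,1)\oplus\sll(3,\R)$.

\subsection{Indices 28 and 12}

Suppose that a pair exists, and that $C$ has trivial centre and only inner
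automorphisms. Then $C\theta$ contains a unique element $\theta_0$ commuting with
$C$, and $\theta_0^2=1$. The classes of pairs are represented by
\be
 \theta=x\theta_0,\qquad x\in C,\quad x^2=1,\quad x\hbox{ up to conjugacy in }C.
\label{complete}
\ee

For $j=28$, $C$ is the centralizer in $F_4$ of the SU(2) of type $B_3$. It is
connected of type $A_1$ \cite{Carter}, and so is the factor SO(3) of
$G_2\times{\rm SO}(3)\subset F_4$. By (\ref{z1lift}), $U=\by$ is a model of
$\varphi$. With the trivial plane of signature $(1,1)$ we get a pair of the real
kind with $q=8$. Its centralizer contains $\so(1,1)$, so it is $\so(2,1)$. By
(\ref{complete}) there is just one other class, with centralizer $\so(3)$. Since
$U$ also admits $T^2=-1$, (\ref{quat}) shows that this class lies in
$\so^*(16)\subset\eq$.

For $j=12$, (\ref{z1lift}) shows that $U=\bb+\bw$ is a model. It places the two
SO(3) in the two factors of $D_4^2\subset H$. The central involution $c$ of $H$
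lies in $Z$. The centralizer of the partition $5+3$ in Spin(8) is the centre $Z$.
So by (\ref{even}), $Z$ is normal in $C$ with index at most 6. There is only one
class of index 12 in Spin(8). Hence the elements in (b) can be corrected by $M$ so
as to lie in $C$, and $C/Z={\rm Aut}\,Z$. The normalizer of a subgroup of order 3
is a complement to $Z$. Therefore $C=S_4$, with $c$ a double transposition, and
(\ref{complete}) applies.

The space $U$ admits $T^2=-1$, so there is a pair $\theta=x\theta_0$ of the
quaternionic kind. In particular there are exactly three classes. By
(\ref{quat}), $x$ and $cx$ are not conjugate in $S_4$. They have the same parity
and square 1, so $\{x,cx\}=\{1,c\}$. Thus one of $\theta_0$, $c\theta_0$ gives
$\eq$.

Now let $x'$ be a transposition commuting with $c$, or a double transposition
different from $c$. Then $x'\theta_0$ lies in $H$ and is conjugate to
$cx'\theta_0$. By (\ref{quat}) it is of the real kind, and $q=8$ by
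(\ref{blocks}). So the classes of transpositions and of double transpositions both
lie in $\so(8,8)\subset\es$. The remaining class, that of $\theta_0$, lies in
$\so^*(16)\subset\eq$. In all three the centralizer is the zero algebra.

This completes Table~\ref{main}. The three families contain $7+7+4=18$ classes in
$\es$ and $5+5+3=13$ in $\eq$, which proves (i). Every class without a dagger has
been obtained from $V_{8,8}$ or $V_{12,4}$. Those with a dagger lie in
$\so^*(16)$ and violate (\ref{bound}). This proves (ii).

\section{Left and right transformations in Clifford space}

The metric of \cite{Pavsic} on $\Cl(1,3)$ is $\langle X^\ddagger Y\rangle_0$,
where $\ddagger$ is reversion. It has signature $(8,8)$ and is preserved by
\be
 X\ \rightarrow\ R(g)\,X\,S(g)^{-1},\qquad R^\ddagger R=S^\ddagger S=1,
\label{RS}
\ee
where $R$ and $S$ are continuous homomorphisms from ${\rm SL}(2,\C)$ to the
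invertible elements of $\Cl(1,3)$.

The complexified algebra is ${\rm End}\,\C^4$. Reversion is the adjoint for a
symplectic form on $\C^4$, because its $-1$ eigenspace has dimension 10. Thus $R$
and $S$ are 4-dimensional symplectic representations, each equivalent to its
complex conjugate. The only such representations are the trivial one and $[2,1]$,
and the latter is given by the usual rotors. There are two cases.

(a) {\it Both $R$ and $S$ are nontrivial}, as for the ordinary Lorentz
transformations of polyvectors. Then
$U=[2,1]\otimes[2,1]=2\bv+\bb+2(1,1)$. By (\ref{zlift}) we have $z=1$, and $z_1$
is not a scalar on $U$. So the pair is in family II, with $j=4$ and $q=8$. For
either chirality and either sign of the spinor bracket, it is the class with
centralizer $\so(2,2)$. The half-spin modules of $\bv$ are $(2,1)$ and $(1,2)$,
and both half-spin modules of $\bb$ are $(2,2)$. Decomposing
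$\Lambda^2U\oplus\Delta$ gives
\be
 248=6(1,1)+16(2,2)+10[3,1]+6(3,3)+4[4,2].
\label{two}
\ee

(b) {\it Only one of $R$, $S$ is nontrivial}, so that $\Cl(1,3)$ is a sum of
spinors. Then $U=2\bd$. The half-spin modules of $4(2,1)$ are $4(2,1)$ and
$(3,1)+5(1,1)$. The chirality with $\tilde z=-\omega$ gives the class of family I
with centralizer $\so(5,\C)$, and
\be
 248=20(1,1)+16(2,2)+6[3,1]+20[2,1]+4[3,2].
\label{one}
\ee
By Section~\ref{realize}, the other chirality gives $\so(5,5)$ or $\so^*(10)$,
depending on the sign of the spinor bracket. In both cases
\be
 248=45(1,1)+32(2,2)+11[3,1]+(3,3).
\ee
This proves (iii).

\section{Discussion and conclusion}

The space $V_{8,8}$ of the chain (\ref{chain}) underlies every Lorentz subalgebra
of split e$_8$. Its identification with $\Cl(1,3)$ is more special, since Clifford
multiplication reaches four of the 18 classes. Eq.~(\ref{two}) also shows that the
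128 spinors of $V_{8,8}$ need not be spinors of spacetime. When polyvectors
transform as oriented lines, areas and volumes, all of e$_8$ has integer spin. The
one Clifford class with half-integer spins, (\ref{one}), has maximal compact
internal symmetry $\so(5)$, which does not contain $\su(3)$.

Table~\ref{main} also shows where the Standard Model can be placed. The Lie algebra
of a compact gauge group must lie in a maximal compact subalgebra of the
centralizer. Such a subalgebra contains $\su(3)\oplus\su(2)$ in exactly seven
classes:
\be
\begin{array}{lll}
 {\rm I},& j=1:& \so(11),\quad \so(9)\oplus\so(3),\quad \so(7)\oplus\so(5);\\
 {\rm II},& j=2:& \so(9),\quad {\rm u}(5)\ \hbox{(once in each real form)};\\
 {\rm III},& j=4:& \su(3)\oplus\so(3).
\end{array}
\ee
All but the last contain $\su(3)\oplus\su(2)\oplus{\rm u}(1)$. Only the first three
have half-integer spins, and for them
\be
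 248=66(1,1)+12(2,2)+[3,1]+32[2,1].
\ee
Hence, in a real form of e$_8$, the bound $m+n\le4$ assumed in \cite{DG} holds
automatically once there is a generator of half-integer spin and the internal
symmetry contains $\su(3)\oplus\su(2)$.

These statements concern Lie algebras only, and make no assumption about dynamics.
Any model that places the Lorentz algebra inside a real form of e$_8$ uses one of
the 31 entries of Table~\ref{main}.

\end{document}
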